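# An Elementary Proof of Croot's Theorem on Unit Fractions in Short Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croot proved that every positive rational $r$ is a sum of distinct unit fractions with denominators between $N$ and $(e^r+O_r(\log\log N/\log N))N$, and that this error term cannot be improved. We give a short proof by induction that uses no exponential sums. It also determines the optimal constant in the error term, which is $re^r$.

## I. Introduction

Erdős and Graham [4] asked whether $1$ has infinitely many representations as a sum of distinct unit fractions in which the largest denominator is at most a constant times the smallest. They also asked whether this ratio can approach its obvious limit $e$. Croot [3] answered both questions with the first two assertions below. Our proof gives the sharper formula (1) as well.

**Main Theorem.** *Let $r>0$ be rational. For every integer $N>1$ we can write*
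$$r=\frac1{x_1}+\cdots+\frac1{x_k}$$
*with integers*
$$N<x_1<\cdots<x_k\le\Big(e^r+O_r\Big(\frac{\log\log N}{\log N}\Big)\Big)N.$$
*The error term is best possible. In fact, as $N\to\infty$, the least possible value of $x_k$ is*
$$e^rN\Big(1+\frac{r\log\log N}{\log N}+O_r\Big(\frac{\log\log\log N}{\log N}\Big)\Big).\tag{1}$$

Croot's proof has two Fourier-analytic stages. The first removes large prime powers from a denominator by means of subset sums of modular inverses (see also Martin [7]). The second represents the remaining fraction using the circle method and de Bruijn's estimate for smooth numbers. Liu and Sawhney [6, Proposition 3.2], building on work of Bloom, treat all prime powers up to $N/(\log N)^{3+o(1)}$ in a single application of the circle method. Conlon et al. [2] give an absorption argument for a related counting problem, but it uses a structure theorem for subset sums and finishes by quoting Croot's theorem. We need none of these tools.

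Our plan is to reserve a small set of integers whose reciprocals have subset sums that include *every* multiple of $1/D$ in some interval of length $8/N$. Here $D$ is divisible by nearly all integers of size about $N$. We then subtract other unit fractions from $r$, one at a time. Each step is shorter than $1/N$, so the remainder cannot jump over the interval. Once it lands there, the reserved set completes the representation.

For a finite set $A$ of positive integers put $R(A)=\sum_{n\in A}1/n$. Call $A$ **$(D,\lambda)$-complete** if its elements divide $D$ and there is a closed interval of length $\lambda$ in which every multiple of $1/D$ equals $R(A')$ for some $A'\subseteq A$. In that case $qA=\{qn:n\in A\}$ is $(qD,\lambda/q)$-complete for every positive integer $q$.

**Proposition.** *For each $c>1$ there is a constant $C$ with the following property. Let $y\ge C$ be an integer and let $X\ge Cy\log y\,(\log\log y)^2$. Then there is a $(D,8/X)$-complete set $A\subseteq(X,cX]$ with*
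$$|A|\le Cy(\log\log y)^2,$$
*where $D$ is divisible by $1,2,\dots,y$ and by no prime exceeding $y$.*

The Proposition rests on two lemmas. The first supplies complete sets of bounded size, and the second joins two complete sets without shortening the interval.

**Lemma 1.** *Let $c>1$, and let $E$ be a sufficiently large integer in terms of $c$. Suppose that $D$ is divisible by $1,2,\dots,E$, that $EX/2<D\le EX$, and that $p$ is an odd prime. Then the numbers $D/j\in(X,cX]$, where $j$ is an integer not divisible by $p$, form a $(D,8/X)$-complete set with at most $E$ elements.*

**Lemma 2.** *Let $A$ be $(D,\lambda)$-complete and let $B$ be $(D',\lambda)$-complete. If $A\cap B=\emptyset$ and $\gcd(D,D')\ge2/\lambda$, then $A\cup B$ is $(\operatorname{lcm}(D,D'),\lambda)$-complete.*

We prove the Proposition by induction on $y$, simultaneously for all $X$. To bring a new prime $p$ into $D$, we take a complete set at scale $X/p$, multiply it by $p$, and attach it using Lemma 2. Since $\operatorname{lcm}(1,\dots,z)$ grows exponentially, the gcd condition holds as soon as the smaller set accounts for the integers up to some $z\ll\log p$. The induction hypothesis provides such a set. This one induction replaces both of Croot's stages.

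The integers that do not divide $D$ are handled by a routine estimate, versions of which appear in [3] and [7].

**Lemma 3.** *Fix $c>1$. Let $N$ be large, $N\le M\le cN$, and $N/\log^2N\le y\le N$. Let $S$ be a set of integers in $(N,M]$ that contains all those whose prime power divisors are at most $y$, and none that has a prime divisor exceeding $y$. Then*
$$R(S)=\frac{\log y}{\log N}\log\frac MN+O_c\Big(\frac1{\log N}\Big).$$

Several of the ideas have precedents. Enlarging an interval of subset sums one prime at a time is classical for practical numbers [8]. It was applied to unit fractions by Butler, Erdős and Graham [1] and by Li [5]. A reserved set is used in [2]. The closest relative of our inductive step is in [6, §1.2.2], where one large prime is cleared by solving a unit fraction problem at logarithmic scale. The lower bound in (1) and its proof are essentially those of [3]. What we have not found in the literature is an induction that supplies its own small-scale solutions, or the upper bound in (1).

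We use three elementary facts about primes. Let $\pi^*(x)$ be the number of prime powers up to $x$. For $x\ge2$:

- (Bertrand) There is a prime in $(x,2x)$.
- (Chebyshev) $\pi^*(x)\ll x/\log x$, and both $\sum_{p\le x}\log p$ and $\log\operatorname{lcm}(1,\dots,\lfloor x\rfloor)$ are $\asymp x$.
- (Mertens) $\sum_{p\le x}1/p=\log\log x+\text{const}+O(1/\log x)$.

## II. Proofs of the Lemmas

*Proof of Lemma 1.* The integers $j$ in question are the non-multiples of $p$ in $[D/(cX),D/X)$. They are less than $E$, so they divide $D$ and there are at most $E$ of them. The reciprocal of $D/j$ is $j/D$, and $8E/D\ge8/X$. It therefore suffices to show that the subset sums of the $j$'s include all integers in an interval of length $8E$.

Put $s=\lceil\sqrt{8E}\,\rceil$. The range of $j$ has length greater than $(1-1/c)E/2$, so for large $E$ there are at least $2s+3$ values of $j$. As $p\ge3$, successive values differ by $1$ or $2$, and the first three include a pair $b,b+1$. Let $j_1<\dots<j_{2s}$ be the values following the first three.

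Start with $\{j_1,\dots,j_s\}$, and repeatedly replace a member $j_i$ by a non-member $j_{i+1}$. After $s^2$ moves we reach $\{j_{s+1},\dots,j_{2s}\}$, and each move raises the sum by $1$ or $2$. Adjoining $b$ or $b+1$ to these sets fills the gaps. We obtain all integers in an interval of length at least $s^2\ge8E$. ∎

*Proof of Lemma 2.* Let $I,I'$ be the intervals belonging to $A,B$, with midpoints $\alpha,\alpha'$, and put $g=\gcd(D,D')$. Let $t$ be any multiple of $1/\operatorname{lcm}(D,D')$ with $|t-\alpha-\alpha'|\le\lambda/2$.

By Bézout's identity, $t=u+v$ with $u$ a multiple of $1/D$ and $v$ a multiple of $1/D'$. We may transfer any multiple of $1/g$ from $u$ to $v$. The intervals $I'$ and $t-I$ overlap in an interval of length at least $\lambda/2\ge1/g$, so we can arrange that $v\in I'$ and $u\in I$. Then $u=R(A')$ and $v=R(B')$ for some $A'\subseteq A$ and $B'\subseteq B$, and $t=R(A'\cup B')$. ∎

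*Proof of Lemma 3.* The multiples of an integer $q\ge1$ in $(N,M]$ have reciprocal sum $q^{-1}\log(M/N)+O(1/N)$. No $n\le M$ has two prime factors exceeding $y$. By the estimates of Chebyshev and Mertens, those $n\in(N,M]$ that have one contribute
$$\sum_{y<p\le M}\Big(\frac1p\log\frac MN+O\Big(\frac1N\Big)\Big)=\Big(1-\frac{\log y}{\log N}\Big)\log\frac MN+O_c\Big(\frac1{\log N}\Big).$$
Any other $n\in(N,M]$ missing from $S$ is divisible by a prime power $p^a>y$ with $a\ge2$, and hence by a square $d^2$ with $d>y^{1/3}$. Such $n$ contribute at most $N^{-1}\sum_{d>y^{1/3}}M/d^2\ll_c y^{-1/3}$. Subtracting both contributions from the sum over all of $(N,M]$ proves the lemma. ∎

## III. Proof of the Proposition

Fix an odd $E\ge3$ for which Lemma 1 holds. Implied constants in this section depend only on $c$.

Let $Q(y)$ be the least common multiple of the odd integers up to $y$. Let $T(X)$ be the power of $2$ satisfying
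$$EX/2<T(X)Q(E)\le EX,\tag{2}$$
and put
$$D(X,y)=T(X)Q(y).$$
The function $T$ is nondecreasing. If $X\ge yQ(E)$, then $T(X)>y$, so $D(X,y)$ is an integer divisible by $1,2,\dots,y$.

For an integer $y>E$, let $z(y)$ be the least integer $z\ge E$ such that
$$\frac{Q(z)}{Q(E)}\ge\frac y{2E}.\tag{3}$$
This function is nondecreasing, and $z(y)\ll\log y$ by Chebyshev's estimate. Also $z(y)<y$. Indeed, if $y\le2E$ then $z(y)=E$, and otherwise any prime $z\in(y/2,y)$ satisfies (3). We may therefore define
$$h(E)=Q(E),\qquad h(y)=z(y)\,h(z(y))\quad(y>E).$$

By induction $h$ is nondecreasing, so $h(y)\ge Q(E)\ge E$. Since $z(y)^2\le y$ for large $y$, induction also gives $h(y)\ll y$. Substituting this in the recursion gives $h(y)\ll\log^2y$, and substituting once more gives
$$h(y)\ll\log y\,(\log\log y)^2.$$
As $\pi^*(y)\ll y/\log y$, the Proposition follows from the next statement.

**Claim.** *For every integer $y\ge E$ and every real $X\ge yh(y)$, there is a $(D(X,y),8/X)$-complete subset of $(X,cX]$ with at most $\pi^*(y)h(y)$ elements.*

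*Proof.* For $y=E$, apply Lemma 1 with $D=D(X,E)$ and $p=3$.

Now let $y>E$, and assume the Claim for all smaller values. Put $D=D(X,y-1)$, and let $A$ be the set given by the Claim for $y-1$ and $X$. If $y$ is not a power of an odd prime, then $D(X,y)=D$ and $A$ will do. So let $y=p^a$ with $p$ an odd prime. Then $D(X,y)=pD$ and $y\nmid D$.

It is enough to find an integer $D'$ with
$$y\mid D',\qquad D'\mid pD,\qquad D'\ge pX/4,\tag{4}$$
and a $(D',8/X)$-complete set $B\subseteq(X,cX]$ consisting of at most $h(y)$ multiples of $y$. To see this, note that $A$ and $B$ are disjoint, because the elements of $A$ divide $D$. By (4), we have $\operatorname{lcm}(D,D')=pD$, and so $\gcd(D,D')=D'/p\ge X/4$. Lemma 2 then shows that $A\cup B$ is $(pD,8/X)$-complete. Its size is at most $\pi^*(y-1)h(y-1)+h(y)\le\pi^*(y)h(y)$.

*Case 1: $p>E$.* Put $z=z(p)<p$. Since $X/y\ge h(y)\ge h(p)=zh(z)$, the Claim applies to $z$ and $X/y$. Multiply the resulting set by $y$ to get $B\subseteq(X,cX]$. Then $|B|\le zh(z)\le h(y)$, and $B$ is $(D',8/X)$-complete with
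$$D'=y\,T(X/y)\,Q(z).$$
As $y$ and $Q(z)$ are coprime divisors of $Q(y)$, we have $D'\mid T(X)Q(y)=pD$. By (2) and (3),
$$D'>y\cdot\frac{EX}{2y}\cdot\frac p{2E}=\frac{pX}4.$$
Thus (4) holds.

*Case 2: $p\le E$.* Write $\operatorname{lcm}(y,Q(E))=uQ(E)$, so that $1\le u\le y$, and put
$$D'=u\,D(X/u,E)=T(X/u)\operatorname{lcm}(y,Q(E)).$$
Then $y\mid D'$ and $D'\mid pD$. By (2) we have $EX/2<D'\le EX$, so (4) holds. Since $X/u\ge h(y)\ge EQ(E)$, the integer $D'$ is divisible by $1,2,\dots,E$. Let $B$ be the set given by Lemma 1 for $D'$ and $p$. It has at most $E\le h(y)$ elements. Each is of the form $D'/j$ with $p\nmid j$, and so is a multiple of $y$. ∎

## IV. Proof of the Main Theorem

Implied constants now depend only on $r$. We may assume that $N$ is large, since a representation for one large $N_0$ serves for all $N\le N_0$ after the implied constant is adjusted.

**The upper bound.** Apply the Proposition with
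$$c=e^r,\qquad X=N,\qquad y=\Big\lfloor\frac N{\log N\,(\log\log N)^3}\Big\rfloor.$$
This gives a $(D,8/N)$-complete set $A\subseteq(N,e^rN]$ with $R(A)\le|A|/N\ll1/\log N$. Let $I=[\beta-8/N,\beta]$ be its interval. Since $D\ge y(y-1)>N$, the interval $I$ contains a multiple of $1/D$, and this multiple must lie in $[0,R(A)]$. Hence $0\le\beta<r$.

Define $M$ by
$$\log\frac MN=\frac{r\log N+K}{\log y},$$
where $K>0$ is a constant. Then $e^rN\le M\le2e^rN$ for large $N$. Let $S$ be the set of divisors of $D$ in $(N,M]$. Lemma 3 gives
$$R(S\setminus A)=r+\frac K{\log N}+O\Big(\frac1{\log N}\Big),$$
with an implied constant independent of $K$. Fix $K$ large enough that $R(S\setminus A)\ge r$.

Subtract from $r$ the reciprocals of the elements of $S\setminus A$, one at a time. The remainder starts above $\beta$, ends at or below $0$, and falls by less than $1/N$ at each step. At some stage it therefore lies in $I$. It is a multiple of $1/D$, because the denominator of $r$ is at most $y$. So it equals $R(A')$ for some $A'\subseteq A$.

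The fractions subtracted up to that stage, together with those from $A'$, represent $r$ with distinct denominators in $(N,M]$. Finally,
$$\log y=\log N-\log\log N+O(\log\log\log N),$$
so $M$ has the form (1).

**The lower bound.** We follow [3]. Take any representation of $r$ with $N<x_1<\dots<x_k=M$. We may suppose that $M\le2e^rN$. Put $y=LN/\log N$, where $L$ is a large constant depending on $r$.

Suppose that a prime $p>y$ divides some $x_i$, and let $pm_1,\dots,pm_l$ be all the denominators it divides. Each $m_i$ is at most $t=(2e^r/L)\log N$. The prime $p$ divides neither the other denominators nor the denominator of $r$. It must therefore divide the positive integer
$$\operatorname{lcm}(1,\dots,\lfloor t\rfloor)\Big(\frac1{m_1}+\dots+\frac1{m_l}\Big).$$
By Chebyshev's estimate this integer is at most $e^{O(t)}$, which is at most $\sqrt N<p$ when $L$ is large enough. This is a contradiction.

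So every $x_i$ belongs to the set of integers in $(N,M]$ with no prime factor exceeding $y$. Lemma 3 applied to this set yields
$$r\le\frac{\log y}{\log N}\log\frac MN+O\Big(\frac1{\log N}\Big).$$
Since $\log y=\log N-\log\log N+O(1)$, we conclude that
$$M\ge e^rN\Big(1+\frac{r\log\log N}{\log N}-O\Big(\frac1{\log N}\Big)\Big).$$
This proves (1), and with it the Main Theorem. ∎
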